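\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{convention}[equation]{Standing Convention}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ext}[2]{{#1}\langle{#2}\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Grushko's theorem fails for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Free products of groups are governed by three classical theorems. Write $d(L)$ for the least number of generators of $L$. Grushko's theorem \cite{Grushko} is the formula
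\begin{align}\label{eq:grushko}
  d(P*Q)=d(P)+d(Q).
\end{align}
Kurosh's theorem implies that a decomposition into freely indecomposable factors is unique up to isomorphism and order \cite{Lyndon_Schupp}. Stallings' theorem \cite{Stallings} recognizes the finitely generated torsion-free free products by their first cohomology with coefficients in the group ring. All three statements make sense for Lie algebras, with $P*Q$ the coproduct.

It is an old question whether \eqref{eq:grushko} holds for Lie algebras. We show that it does not, over any field, and we find the least number of generators at which it fails. The same construction disposes of the other two statements.

\begin{convention}
Throughout, $k$ is an arbitrary field, Lie algebras are over $k$, and modules are left modules. We write $U(L)$ for the enveloping algebra of $L$ and $F_s$ for the free Lie algebra of rank $s$. A Lie algebra is \emph{freely indecomposable} if it is not a free product of two nonzero Lie algebras. It is \emph{one-ended} if it is nonzero, finitely generated, and satisfies $H^1(L,U(L))=0$.
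\end{convention}

Our principal result concerns numbers of generators.

\begin{thm}\label{thm:main}
There is a finitely presented one-ended Lie algebra $X$ with
\begin{align*}
  d(X)=d(X*F_1)=4.
\end{align*}
For every $s\geq1$, the free product of $s$ copies of $X$ is generated by $3s+1$ elements.
\end{thm}

Thus \eqref{eq:grushko} fails for $X*F_1$, and it fails for $X*X$, where both factors are one-ended. With $s$ factors the error is at least $s-1$. No counterexample has fewer generators than $X*F_1$.

\begin{thm}\label{thm:three}
Formula \eqref{eq:grushko} holds for all Lie algebras $P,Q$ with $d(P*Q)\leq3$.
\end{thm}

\begin{rem}
For a positively graded Lie algebra, $d(L)$ is the dimension of $L/[L,L]$, so \eqref{eq:grushko} holds when both factors are positively graded. Residual nilpotence is not enough (Remark~\ref{rem:nilpotent}). We do not know whether the error can exceed $1$ when there are only two factors.
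\end{rem}

Let $\bb$ be the two-dimensional nonabelian Lie algebra, with basis $x,y$ and $[y,x]=x$. The next theorem shows that neither the indecomposable free factors of a Lie algebra nor their number are well defined, and that $F_1$ cannot be cancelled from a free product.

\begin{thm}\label{thm:unique}
There are infinitely many pairwise non-isomorphic, finitely presented, freely indecomposable Lie algebras $G$ such that $G*F_1\cong\bb*F_1*F_1$.
\end{thm}

The analogue of Stallings' theorem is false as well, and adjoining free generators does not repair it.

\begin{thm}\label{thm:ends}
There is a freely indecomposable Lie algebra $T$, with four generators and two quadratic relations, such that $H^1(T,U(T))$ is infinite dimensional. For no $s\geq0$ is $T*F_s$ a free product of one-ended and one-dimensional Lie algebras.
\end{thm}

The idea comes from Harper's analysis of cell attachments for algebras over an operad $\mathcal{O}$ \cite[Section 7.3]{Harper}. There the coproduct of an algebra $A$ with a free algebra is decomposed according to the number $q$ of new generators in a monomial, with coefficients $\mathcal{O}_A[\mathbf{q}]$ depending only on $A$, and pushouts are filtered by the same number. For Lie algebras the decomposition shows that the new generators matter only through the free $U(A)$-module which they span. A splitting of that module with a non-free summand therefore produces an unexpected free decomposition. The filtration then gives a lower bound for the number of generators of the unexpected factor.

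\subsection{The examples}\label{sec:examples}

For $n\geq1$ invertible in $k$, put
\begin{align*}
  G_n&=\langle\, x,y,z_1,z_2 \mid [y,x]=x,\ \ z_1+(\ad x)^nz_1+[y,z_2]=0\,\rangle,\\
  T&=\langle\, x,y,z_1,z_2 \mid [y,x]=0,\ \ [x,z_1]+[y,z_2]=0\,\rangle .
\end{align*}
These are the algebras of Theorems \ref{thm:unique} and \ref{thm:ends}. The algebra of Theorem~\ref{thm:main} is the direct product $X=G_1\times ke$, with $e$ central.

The upper bound for $d(X*F_1)$ can be checked by hand. If $b$ generates $F_1$, then $X*F_1$ is generated by
\begin{align*}
  x+e,\qquad y,\qquad z_1'=z_1+b+[y,b],\qquad z_2'=z_2-b-[x,b],
\end{align*}
because $[y,x+e]=x$ and $z_1'+[x,z_1']+[y,z_2']=b$. What requires an argument is that three elements do not generate $X$.

\subsection{Relation to earlier work}

Zhukov \cite{Zhukov} proved \eqref{eq:grushko} for free products of nonassociative algebras subject to no identities. The question for Lie algebras is recorded, under Kukin's name, in the Dniester Notebook \cite{Dniester}, and we know of no earlier solution. Positively graded Lie algebras behave much more like groups; see Kochloukova and Mart\'inez-P\'erez \cite{KMP} and Blumer \cite{Blumer}. Ends of Lie algebras were studied by Feldman \cite{Feldman}.

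The closest predecessor of this paper is Shirshov's example \cite{Shirshov62} showing that the Kurosh subgroup theorem has no literal analogue for Lie algebras. Subalgebras of free products were later described by Kukin \cite{Kukin}. Shirshov's algebra is a freely indecomposable subalgebra of the free product of a two-dimensional and a one-dimensional Lie algebra. Our $T$ is of the same kind, so the first assertion of Theorem~\ref{thm:ends} is essentially a cohomological reading of his idea. The algebras $G_n$ differ in being free \emph{factors} of $\bb*F_2$, and it is this property that contradicts \eqref{eq:grushko} and uniqueness. (The attribution to Kukin and the description of Shirshov's example are given from memory.)

Stafford \cite{Stafford} showed that enveloping algebras of nonabelian finite dimensional Lie algebras have stably free modules which are not free, and Examples \ref{ex:b} and \ref{ex:heis} are of his type. Passing from a stably free module to the algebra it generates is the device behind Hochster's counterexample to cancellation for commutative rings \cite{Hochster}. Moving a free summand from one factor of a coproduct to another is familiar from Bergman's work on modules over coproducts of rings \cite{Bergman}. Our reduction of generating sets is a relative form of the Nielsen method, as adapted to Lie algebras by Shirshov \cite{Shirshov53}.

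\section{Preliminaries on Lie algebras}

This section fixes notation and records the standard facts that we use.

\subsection{Enveloping algebras and cocycles}

Let $I(L)$ be the augmentation ideal of $U(L)$, and let $A\subset L$ be a subalgebra. The Poincar\'e--Birkhoff--Witt theorem shows that $U(L)$ is a domain, that it is free over $U(A)$ on either side, and that
\begin{align}\label{eq:pbw}
  U(L)I(A)\cong U(L)\otimes_{U(A)}I(A),\qquad L\cap U(L)I(A)=A.
\end{align}
The adjoint action of $u\in U(A)$ on $g\in L$ is written $u\cdot g$. A tensor product of free $U(A)$-modules, with the diagonal action, is free.

A \emph{cocycle} with values in an $L$-module $N$ is a linear map $c\colon L\to N$ with $c([g,h])=gc(h)-hc(g)$. It is \emph{inner} if $c(g)=gv$ for some $v\in N$. Cocycles correspond to $U(L)$-linear maps $I(L)\to N$, and also to Lie algebra sections of $L\ltimes N\to L$. Comparing the two descriptions for $L=P*Q$ gives
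\begin{align}\label{eq:split}
  I(L)=U(L)I(P)\oplus U(L)I(Q).
\end{align}
In the same way, $I(L)$ is a free module when $L$ is a free Lie algebra.

If $A$ is one-ended then, because $A$ is finitely generated, every cocycle with values in a free $U(A)$-module is inner. If $A$ is finite dimensional, then $H^i(A,U(A))=0$ for $i\neq\dim A$ by Poincar\'e duality. So $A$ is one-ended when $2\leq\dim A<\infty$.

\subsection{Free Lie algebras}

By the theorem of Shirshov and Witt \cite{Shirshov53,Witt}, every subalgebra of a free Lie algebra is free. Call a family of elements \emph{irredundant} if none of them lies in the subalgebra generated by the others.

\begin{prop}\label{prop:graded}
Let $\n$ be a positively graded Lie algebra.
\begin{itemize}
\item[(a)] If $H_2(\n,k)=0$, then $\n$ is free.
\item[(b)] If $\n$ is free, then an irredundant family of homogeneous elements is a free basis of the subalgebra it generates.
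\end{itemize}
\end{prop}

\begin{proof}
Homogeneous lifts of a basis of $\n/[\n,\n]$ give a graded surjection $F\to\n$ from a free Lie algebra, with kernel $K\subset[F,F]$. Hopf's formula gives $K/[F,K]\cong H_2(\n,k)$. If this vanishes then $K=0$, as one sees in the lowest degree of $K$. This proves (a). In (b) the subalgebra in question is free, so its $H_2$ vanishes. The family maps to a basis of its abelianization, so the same argument applies.
\end{proof}

\subsection{Free products}

Let $L=P*Q$. Filter $L$ and $U(L)$ by the number of factors from $P\cup Q$ needed to write an element as a sum of monomials, and call this number the \emph{degree}. Let $P_0$ and $Q_0$ be the vector spaces $P$ and $Q$ with zero bracket.

\begin{prop}\label{prop:gr}
We have $\gr L\cong P_0*Q_0$ and $\gr U(L)\cong U(P_0*Q_0)$. The projection of $I(L)$ onto the first summand of \eqref{eq:split} does not raise degree.
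\end{prop}

\begin{proof}
The algebra $U(L)$ is the coproduct of $U(P)$ and $U(Q)$. It therefore has a basis of alternating words in the nonempty ordered monomials of $P$ and of $Q$. Straightening a product of $m$ factors gives basis words with at most $m$ factors, and those with exactly $m$ factors are the same as for $P_0*Q_0$. This identifies $\gr U(L)$. The natural map $P_0*Q_0\to\gr L$ is onto. It is injective because its composite with $\gr L\to\gr U(L)$ is. Finally, the projection keeps the basis words ending in $P$ and deletes the others.
\end{proof}

\begin{prop}\label{prop:factor}
A one-ended subalgebra $A$ of $P*Q$ lies in $P$ or in $Q$.
\end{prop}

\begin{proof}
Let $c$ be the projection in Proposition~\ref{prop:gr}. Its restriction to $A$ is a cocycle with values in the free $U(A)$-module $U(L)$. So there is $v\in U(L)$ with $c(a)=av$ for all $a\in A$. Since $\gr U(L)$ is a domain and $c$ does not raise degree, $v$ is a scalar. Since $c^2=c$, it is $0$ or $1$. By \eqref{eq:pbw}, $A\subset Q$ in the first case and $A\subset P$ in the second.
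\end{proof}

\section{Lie algebras freely generated by a module}

We now introduce the construction behind all of the examples, together with its filtration.

\begin{defn}
Let $A$ be a Lie algebra and $M$ an $A$-module. Let $F(M)=\bigoplus_{q\geq1}F^q(M)$ be the free Lie algebra on the vector space $M$, graded so that $F^1(M)=M$. The action of $A$ extends to $F(M)$ by derivations, and we put
\begin{align*}
  \ext{A}{M}=A\ltimes F(M)=A\oplus F^1(M)\oplus F^2(M)\oplus\dotsb.
\end{align*}
Elements of $A$ have \emph{length} $0$. The length of $z\notin A$ is the largest $q$ such that $z$ has a nonzero component in $F^q(M)$. That component is the \emph{leading term} $\bar z$.
\end{defn}

\begin{prop}\label{prop:universal}
Let $G=\ext{A}{M}$.
\begin{itemize}
\item[(a)] Homomorphisms $G\to L$ correspond to pairs consisting of a homomorphism $A\to L$ and an $A$-linear map $M\to L$.
\item[(b)] There is an isomorphism $\ext{A}{M\oplus U(A)^s}\cong G*F_s$ which is the identity on $A$. In particular $\ext{A}{U(A)^s}\cong A*F_s$.
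\item[(c)] We have $I(G)/U(G)I(A)\cong U(G)\otimes_{U(A)}M$.
\end{itemize}
\end{prop}

\begin{proof}
A linear map $M\to L$ extends uniquely to $F(M)$. Since $A$ acts by derivations, the extension is $A$-linear exactly when the original map is. This proves (a). By (a), both sides of (b) represent the same functor. Applying (a) to sections of $G\ltimes N\to G$ shows that cocycles $G\to N$ vanishing on $A$ correspond to $A$-linear maps $M\to N$. Hence both sides of (c) represent the same functor.
\end{proof}

\begin{rem}\label{rem:recover}
Extending scalars in (c) along any retraction $G\to A$ gives back $M$. So the module $M$ is determined by the pair $A\subset G$.
\end{rem}

\begin{rem}
For a vector space $Y$ the same argument gives
\begin{align*}
  A*F(Y)\cong A\oplus\bigoplus_{q\geq1}F^q(U(A)\otimes Y).
\end{align*}
This is the Lie algebra form of the coproduct decomposition in \cite[Section 7.3]{Harper}, with $\mathcal{O}_A[\mathbf{0}]=A$ and $\mathcal{O}_A[\mathbf{1}]=U(A)$. Filtration by length is the filtration used there.
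\end{rem}

\begin{defn}
In this paper a module is called \emph{torsionless} if it embeds in a free module.
\end{defn}

If $M$ is torsionless, then so is $F^q(M)\subset M^{\otimes q}$. As $U(A)$ is a domain, it follows that
\begin{align}\label{eq:torsionfree}
  u\cdot w\neq0\qquad\text{for all nonzero $u\in U(A)$ and $w\in F^q(M)$}.
\end{align}

\section{Modules with one relation}

The aim here is to supply suitable modules. Let $A$ be finite dimensional and put $U=U(A)$. This is a left and right Ore domain, and for its standard filtration $S=\gr U$ is a polynomial ring. For $f,g\in U$ define
\begin{align*}
  M(f,g)=(Uz_1\oplus Uz_2)/U(fz_1+gz_2).
\end{align*}
Call two $A$-modules \emph{equivalent} if they become isomorphic after one of them is twisted by an automorphism of $A$.

\begin{prop}\label{prop:module}
Suppose that the leading forms $\bar f,\bar g\in S$ are nonconstant and coprime, and let $M=M(f,g)$.
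\begin{itemize}
\item[(a)] The module $M$ is torsionless, is not cyclic, and has no direct summand isomorphic to $U$.
\item[(b)] The dimension of $S/(\bar f,\bar g)$ depends only on the equivalence class of $M$.
\item[(c)] If $fU+gU=U$, then $M\oplus U\cong U^2$.
\end{itemize}
\end{prop}

\begin{proof}
Give $z_1$ the degree of $g$ and $z_2$ the degree of $f$, and give $M$ the quotient filtration. Since $S$ is a domain,
\begin{align*}
  \gr M\cong(Sz_1\oplus Sz_2)/S(\bar fz_1+\bar gz_2).
\end{align*}
By coprimality this is isomorphic to the ideal $(\bar f,\bar g)$, so it is torsion-free. Hence
\begin{align}\label{eq:additive}
  \deg(um)=\deg u+\deg m\qquad\text{for nonzero $u\in U$ and $m\in M$}.
\end{align}
In particular $M$ is torsion-free, and its presentation shows that it has rank one. So for any nonzero $m,m'\in M$ there are nonzero $u,u'\in U$ with $um=u'm'$.

It follows that two degree functions on $M$ satisfying \eqref{eq:additive} differ by a constant. Thus the $S$-module $\gr M$ depends only on the isomorphism class of $M$. Twisting by an automorphism of $A$ twists $\gr M$ by an automorphism of $S$. As $\Ext^1_S(\gr M,S)\cong S/(\bar f,\bar g)$, we obtain (b). This group is nonzero, so we also obtain $M\not\cong U$. A torsion-free module of rank one which is cyclic, or which has a summand $U$, is isomorphic to $U$. So $M$ has neither property.

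By the Ore condition there is a nonzero pair $(v_1,v_2)$ with $fv_1+gv_2=0$. Then $z_i\mapsto v_i$ defines a nonzero map $M\to U$, which is injective because $M$ is torsion-free of rank one. This completes (a). If instead $fv_1+gv_2=1$, then $z_i\mapsto v_i$ splits the inclusion of the relation, which gives (c).
\end{proof}

\begin{example}\label{ex:b}
Let $A=\bb$, let $n\geq1$ be invertible in $k$, and put $f=1+x^n$ and $M_n=M(f,y)$. We have $yf-fy=nx^n$, and so
\begin{align*}
  f\,(1+n^{-1}y)-y\,(n^{-1}f)=1.
\end{align*}
All parts of Proposition~\ref{prop:module} apply, and the dimension in (b) is $n$. By Proposition~\ref{prop:universal}(a), $G_n\cong\ext{\bb}{M_n}$.
\end{example}

\begin{example}\label{ex:heis}
Let $A$ be the Heisenberg algebra, generated by $x,y$ with $w=[x,y]$ central. For $f=1+xw$ we have $fy-yf=w^2$, and so
\begin{align*}
  f\,(1-xw+yx^2)-y\,(fx^2)=1.
\end{align*}
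All parts of Proposition~\ref{prop:module} apply to $M(f,y)$.
\end{example}

\begin{example}\label{ex:abelian}
Let $A$ be abelian with basis $x,y$. Then $T\cong\ext{A}{M(x,y)}$, and Proposition~\ref{prop:module}(a) applies. The module $M(x,y)$ is not projective, since $\Ext^1_U(M(x,y),U)\cong k$.
\end{example}

\section{Proofs}

We first deduce Theorems \ref{thm:main}, \ref{thm:unique} and \ref{thm:ends} from two propositions, which translate questions about $\ext{A}{M}$ into questions about $M$. The propositions are proved in Sections \ref{sec:generators} and \ref{sec:decompositions}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}. We write $d(M)$ for the least number of generators of a module.

\begin{prop}\label{prop:rank}
Let $\dim A\geq2$ and let $M$ be a finitely generated torsionless $A$-module.
\begin{itemize}
\item[(a)] If $\dim A=2$, then $d(\ext{A}{M})=2+d(M)$.
\item[(b)] If $M$ is not cyclic, then $d(\ext{A}{M})\geq4$.
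\end{itemize}
\end{prop}

\begin{prop}\label{prop:dictionary}
Let $2\leq\dim A<\infty$, let $M$ and $M'$ be nonzero finitely generated torsionless $A$-modules, and put $G=\ext{A}{M}$.
\begin{itemize}
\item[(a)] The space $H^1(G,U(G))$ is infinite dimensional.
\item[(b)] $G$ is freely indecomposable if and only if $M$ has no direct summand isomorphic to $U(A)$.
\item[(c)] $G$ is a free product of one-ended and one-dimensional Lie algebras if and only if $M$ is free.
\item[(d)] $G\cong\ext{A}{M'}$ if and only if $M$ and $M'$ are equivalent.
\end{itemize}
\end{prop}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:b} and Proposition~\ref{prop:universal}(b), there are isomorphisms
\begin{align}\label{eq:key}
  G_n*F_1\cong\ext{\bb}{M_n\oplus U(\bb)}\cong\ext{\bb}{U(\bb)^2}\cong\bb*F_2
\end{align}
which are the identity on $\bb$. Apply \eqref{eq:key} with $n=1$ to each of $s$ copies of $G_1$ in turn. This shows that $G_1*\dotsb*G_1*F_1$ is generated by the $s$ copies of $\bb$ and $s+1$ further elements.

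Let $X=G_1\times ke$, which is finitely presented. Its subalgebra $\bb\times ke$ is generated by $x+e$ and $y$. Hence $X*\dotsb*X*F_1$, with $s$ copies of $X$, is generated by $3s+1$ elements, and so is its quotient $X*\dotsb*X$.

Since $M_1$ is not cyclic, Proposition~\ref{prop:rank}(a) gives $d(G_1)=4$. The surjections $X*F_1\to X\to G_1$ now give
\begin{align*}
  4=d(G_1)\leq d(X)\leq d(X*F_1)\leq4.
\end{align*}

It remains to see that $X$ is one-ended. Let $c$ be a cocycle with values in $U(X)=U(G_1)[e]$. As $e$ is central, $e\,c(g)=g\,c(e)$ for all $g\in X$. Take $0\neq g\in G_1$ and reduce modulo $e$. Since $U(G_1)$ is a domain, $c(e)=ev$ for some $v$. Then $c(g)=gv$ for all $g\in X$.
\end{proof}

\begin{rem}\label{rem:nilpotent}
Let $G=\ext{A}{M(f,y)}$ be built from Example~\ref{ex:heis}. Then $G*F_1\cong A*F_2$ has four generators, while $d(G)\geq4$ by Proposition~\ref{prop:rank}(b). Since $A*F_2$ can be positively graded, $G$ is residually nilpotent.
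\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Infinitely many $n$ are invertible in $k$, and each $G_n$ satisfies \eqref{eq:key}. By Propositions \ref{prop:module}(a) and \ref{prop:dictionary}(b), $G_n$ is freely indecomposable. By Propositions \ref{prop:module}(b) and \ref{prop:dictionary}(d), its isomorphism class determines $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Take $A$ and $M=M(x,y)$ as in Example~\ref{ex:abelian}. The first assertion follows from Proposition~\ref{prop:dictionary}(a) and (b). We have $T*F_s\cong\ext{A}{M\oplus U(A)^s}$, and $M\oplus U(A)^s$ is not free because $M$ is not projective. So the second assertion follows from Proposition~\ref{prop:dictionary}(c).
\end{proof}

\subsection{Analysis of generating sets}\label{sec:generators}

Here we prove Proposition~\ref{prop:rank}. The main step uses the filtration by length to push two generators into $A$.

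\begin{prop}\label{prop:nielsen}
Let $\dim A\geq2$ and let $M$ be torsionless. If $G=\ext{A}{M}$ is generated by $n$ elements, then it has a generating $n$-tuple with two linearly independent entries in $A$.
\end{prop}

\begin{proof}
Take a generating $n$-tuple for which the sum of the lengths is least. Let $A_1$ be the span of its entries in $A$, and suppose for a contradiction that $\dim A_1\leq1$. Write $A_1=ka$; if $A_1=0$, the letter $a$ is to be omitted in what follows. Let $z_1,\dotsc,z_m$ be the entries outside $A$.

The ring $U(A_1)$ is $k$ or $k[a]$, and $M$ embeds in a free module over it. So $M$ is free over $U(A_1)$, say with basis $Y$. By Proposition~\ref{prop:universal}(a), the subalgebra $A_1\oplus F(M)$ of $G$ is the free Lie algebra on $a$ and $Y$. Bigrade it by giving $Y$ bidegree $(1,0)$ and $a$ bidegree $(0,1)$, and order bidegrees lexicographically. The first coordinate is the length.

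For $z\notin A$, let $\hat z$ be the highest bihomogeneous component of $\bar z$, and let $|z|$ be its bidegree. Keeping the entries in $A$ fixed, choose the generating tuple so that $|z_1|+\dotsb+|z_m|$ is least. This does not change the sum of the lengths.

Let $h$ be a nonzero Lie polynomial in variables of bidegrees $(0,1),|z_1|,\dotsc,|z_m|$. Let $\hat h$ be its highest component, of bidegree $(q,r)$, and suppose that $q>0$. Since $G$ is graded by length, $h(a,z_1,\dotsc,z_m)$ has length at most $q$, and its component in $F^q(M)$ depends only on $a$ and the $\bar z_i$. That component is therefore
\begin{align}\label{eq:leading}
  \hat h(a,\hat z_1,\dotsc,\hat z_m)+\bigl(\text{terms of bidegree $(q,r')$ with $r'<r$}\bigr).
\end{align}

We claim that the family $a,\hat z_1,\dotsc,\hat z_m$ is irredundant. Certainly $a$ is not in the subalgebra generated by the $\hat z_i$. Suppose that $\hat z_i$ is the value of a Lie polynomial $h$ at the other members of the family. We may take $h$ bihomogeneous of bidegree $|z_i|$. Subtract from $z_i$ the value of $h$ at $a$ and the other $z_j$. The new tuple still generates $G$. By \eqref{eq:leading}, the new entry has smaller length, or the same length and smaller bidegree. Either contradicts our choices, so the claim holds.

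Proposition~\ref{prop:graded}(b), applied to the total degree, now shows that $a,\hat z_1,\dotsc,\hat z_m$ freely generate a free Lie algebra. Hence \eqref{eq:leading} never vanishes, and $h(a,z_1,\dotsc,z_m)\notin A$ whenever $q>0$. A polynomial with $q=0$ is a multiple of the first variable. Since the tuple generates $G$, we conclude that $A=A_1$. This contradicts $\dim A\geq2$.
\end{proof}

\begin{prop}\label{prop:onemore}
Let $A$ be any Lie algebra, let $M$ be an $A$-module, and put $G=\ext{A}{M}$.
\begin{itemize}
\item[(a)] If $G$ is generated by $A$ and $m$ further elements, then $d(M)\leq m$.
\item[(b)] Suppose that $M$ is nonzero and torsionless. If $G$ is generated by a subalgebra $A_1\subset A$ and one further element $z$, then $A_1=A$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), let $N\subset M$ be the submodule generated by the components in $F^1(M)$ of the $m$ elements. Then $A\oplus N\oplus\bigoplus_{q\geq2}F^q(M)$ is a subalgebra containing all the generators, so $N=M$.

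For (b), note that $z\notin A$ because $M\neq0$. Let $(u_j)$ be a basis of the vector space $U(A_1)$, and let $Z$ be the subalgebra generated by the elements $u_j\cdot z$. It is normalized by $A_1$, so $G=A_1+Z$. By \eqref{eq:torsionfree}, the elements $u_j\cdot\bar z$ are linearly independent, and they are the leading terms of the $u_j\cdot z$. They all have the same positive length, so they form an irredundant family in $F(M)$. By Proposition~\ref{prop:graded}(b) they satisfy no nontrivial Lie relation. It follows that every nonzero element of $Z$ has positive length. Thus $Z\cap A=0$, and $A=A_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Suppose that $\dim A=2$. Then $d(\ext{A}{M})\leq2+d(M)$. Conversely, by Proposition~\ref{prop:nielsen} some generating tuple of least size contains a basis of $A$. By Proposition~\ref{prop:onemore}(a) it has at least $d(M)$ other entries. This proves (a).

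For (b), suppose that three elements generate $\ext{A}{M}$, and note that $M\neq0$. By Proposition~\ref{prop:nielsen} we may take two of them in $A$. Then $A$ and the third element generate $\ext{A}{M}$. So $M$ is cyclic by Proposition~\ref{prop:onemore}(a), a contradiction.
\end{proof}

\subsection{Analysis of free decompositions}\label{sec:decompositions}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}]
Write $R=U(G)$. Since $R$ is a domain, an inner cocycle $g\mapsto gv$ with $v\in R$ vanishes on $A$ only if $v=0$.

For (a), choose a nonzero $A$-linear map $\lambda\colon M\to U(A)$. By Proposition~\ref{prop:universal}(c), each $u\in R$ gives a cocycle $c_u\colon G\to R$ with $c_u(A)=0$ and $c_u(m)=\lambda(m)u$. If $c_u$ is inner then it is zero, and so $u=0$. Thus $R$ embeds in $H^1(G,R)$.

The next observation serves for both (b) and (c). Suppose that $G=P*Q$ with $A\subset P$. The quotient of $G$ by the ideal generated by $A$ is the free Lie algebra $F(M/AM)$. The projection $G\to Q$ factors through this quotient, so $Q$ embeds in it and is free. By \eqref{eq:pbw}, \eqref{eq:split} and Proposition~\ref{prop:universal}(c),
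\begin{align}\label{eq:summand}
  R\otimes_{U(A)}M\ \cong\ \bigl(RI(P)/RI(A)\bigr)\oplus\bigl(R\otimes_{U(Q)}I(Q)\bigr).
\end{align}
The second summand is a free $R$-module, and it is nonzero if $Q\neq0$.

For (b), suppose that $G=P*Q$ with $P,Q\neq0$. By Proposition~\ref{prop:factor} we may assume that $A\subset P$. Extending scalars in \eqref{eq:summand} along $G\to A$ shows that $M$ has a nonzero free summand. The converse is Proposition~\ref{prop:universal}(b).

For (c), if $M$ is free then $G\cong A*F_s$ for some $s$. Conversely, suppose that $G$ has a decomposition of the stated kind. It has finitely many factors, because $G$ is finitely generated. By Proposition~\ref{prop:factor}, one factor $P$ contains $A$, and $P$ is one-ended since $\dim A\geq2$. A cocycle $G\to R$ vanishing on $A$ is inner on $P$, and hence vanishes on $P$. Such cocycles separate the elements of $I(G)/RI(A)\cong R\otimes_{U(A)}M$, because this module embeds in a free $R$-module. So the first summand in \eqref{eq:summand} is zero. Extending scalars along $G\to A$ shows that $M$ is free.

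For (d), equivalent modules clearly give isomorphic algebras. For the converse we show that every subalgebra $B\subset G$ with $2\leq\dim B<\infty$ lies in $A$. Suppose that $z\in B$ and $z\notin A$. If $B\cap A$ contained some $a\neq0$, then the elements $a^j\cdot z$ of $B$ would be linearly independent, by \eqref{eq:torsionfree}. So $B\cap A=0$. The leading terms of the nonzero elements of $B$ then span a subalgebra of $F(M)$ of dimension $\dim B$, which contradicts the Shirshov--Witt theorem. The same argument applies to $\ext{A}{M'}$. Therefore any isomorphism $G\to\ext{A}{M'}$ restricts to an automorphism of $A$, and Remark~\ref{rem:recover} shows that $M$ and $M'$ are equivalent.
\end{proof}

\subsection{Three generators}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $L=P*Q$ and $n=d(L)\leq3$. We may assume that $P,Q\neq0$, and we must show that $d(P)+d(Q)\leq n$. Use the filtration of Proposition~\ref{prop:gr}, and write $\g=\gr L=P_0*Q_0$ and $V=\g_1=P\oplus Q$.

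Choose generators $g_1,\dotsc,g_n$ with the least sum of degrees. Their leading forms in $\g$ are irredundant, since otherwise subtracting a Lie polynomial in the other generators would lower the degree of some $g_i$ or make it zero. Let $W\subset V$ be the span of the generators of degree one.

Suppose first that $W\cap P$ and $W\cap Q$ both have dimension at most one. All the leading forms lie in the ideal $\n=W\oplus\bigoplus_{j\geq2}\g_j$. Let $N=U(\g/\n)$, the polynomial ring on $V/W$. Shapiro's lemma and \eqref{eq:split} give
\begin{align*}
  H_2(\n,k)\cong\Tor_2^{U(\g)}(N,k)\cong\Tor_2^{U(P_0)}(N,k)\oplus\Tor_2^{U(Q_0)}(N,k).
\end{align*}
The module $N$ is free over the polynomial ring on $P/(W\cap P)$, which has projective dimension at most one over $U(P_0)$. The same holds for $Q$. Hence $H_2(\n,k)=0$. By Proposition~\ref{prop:graded}, the leading forms satisfy no nontrivial Lie relation, and so neither do $g_1,\dotsc,g_n$. Thus $L$ is free, and so are $P$ and $Q$. Formula \eqref{eq:grushko} follows by abelianizing.

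Otherwise, after a linear change of generators and possibly an exchange of $P$ and $Q$, we have $g_1,g_2\in P$. Since $Q$ is a nonzero quotient of $L$ in which $g_1$ and $g_2$ vanish, $n=3$ and $Q\cong F_1$. So $L\cong\ext{P}{U(P)}$, and Proposition~\ref{prop:onemore}(b) shows that $g_1$ and $g_2$ generate $P$. Therefore $d(P)+d(Q)\leq3=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergman} G.~M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem{Blumer} S.~Blumer, \emph{Kurosh theorem for certain Koszul Lie algebras}, arXiv:2201.03034.

\bibitem{Dniester} \emph{Dniester Notebook: unsolved problems in the theory of rings and modules}, in Non-associative algebra and its applications, Lect. Notes Pure Appl. Math. 246, Chapman \& Hall/CRC, 2006.

\bibitem{Feldman} G.~L. Feldman, \emph{Ends of Lie algebras}, Russian Math. Surveys \textbf{38} (1983).

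\bibitem{Grushko} I.~A. Grushko, \emph{On the bases of a free product of groups}, Mat. Sbornik \textbf{8} (1940), 169--182.

\bibitem{Harper} J.~E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra \textbf{214} (2010), 1407--1434.

\bibitem{Hochster} M.~Hochster, \emph{Nonuniqueness of coefficient rings in a polynomial ring}, Proc. Amer. Math. Soc. \textbf{34} (1972), 81--82.

\bibitem{KMP} D.~H. Kochloukova and C.~Mart\'inez-P\'erez, \emph{Bass--Serre theory for Lie algebras: a homological approach}, arXiv:2101.01411.

\bibitem{Kukin} G.~P. Kukin, \emph{Subalgebras of a free Lie sum of Lie algebras with an amalgamated subalgebra}, Algebra i Logika \textbf{11} (1972), 59--86.

\bibitem{Lyndon_Schupp} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Shirshov53} A.~I. Shirshov, \emph{Subalgebras of free Lie algebras}, Mat. Sbornik \textbf{33} (1953), 441--452.

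\bibitem{Shirshov62} A.~I. Shirshov, \emph{On a hypothesis in the theory of Lie algebras}, Sibirsk. Mat. Zh. \textbf{3} (1962), 297--301.

\bibitem{Stafford} J.~T. Stafford, \emph{Stably free, projective right ideals}, Compositio Math. \textbf{54} (1985), 63--78.

\bibitem{Stallings} J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968), 312--334.

\bibitem{Witt} E.~Witt, \emph{Die Unterringe der freien Lieschen Ringe}, Math. Z. \textbf{64} (1956), 195--216.

\bibitem{Zhukov} A.~I. Zhukov, \emph{Non-associative free decompositions of algebras with a finite number of generators}, Mat. Sbornik \textbf{26} (1950).

\end{thebibliography}

\end{document}
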